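\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\di}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gs}{\widetilde{G}}
\newcommand{\Mu}{\widetilde{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Gt}{\mathsf{G}}
\newcommand{\dg}[1]{\langle #1\rangle}
\newcommand{\hk}{hyper-K\"ahler}
\newcommand{\Kn}{K3$^{[n]}$}

\title{Very symmetric hyper-K\"ahler manifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

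\begin{document}
\maketitle

\begin{abstract}
T. Wawak listed the invariants of the very symmetric fourfolds of type K3$^{[2]}$, on which one of the 15 maximal symplectic groups of H\"ohn and Mason has a nonsymplectic extension. We classify very symmetric manifolds of type \Kn{} for all $n\ge2$, and up to isomorphism. The answer is given by a table of 35 positive definite lattices of rank 4. There are exactly 72 very symmetric fourfolds and 67 sixfolds. A very symmetric manifold of type \Kn{} exists if and only if $n-1$ is not divisible by $9240$, and their number is then $n^{1/2+o(1)}$.
\end{abstract}

\section*{Introduction}

Let $X$ be a \hk{} manifold of type \Kn{}, that is, a K\"ahler deformation of the Hilbert scheme of $n\ge2$ points on a K3 surface. It carries a holomorphic symplectic form $\sigma_X$, unique up to a scalar, and the Beauville--Bogomolov form makes $L=H^2(X,\Z)$ a lattice of signature $(3,20)$. By a polarization we mean a primitive ample class $h\in L$. The group $G=\Aut(X,h)$ is finite, and its action on $\sigma_X$ gives an exact sequence
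\begin{equation}\label{sequence}
1\to\Gs\to G\to\mu_m\to1,
\end{equation}
where $\Gs$ consists of the symplectic automorphisms. The invariant lattice $L^{\Gs}$ has rank at least 3. We call $(X,h)$ \emph{very symmetric} if $\rk L^{\Gs}=3$ and $m>1$. Then $G$ determines $h$, so classifying the pairs $(X,h)$ is the same as classifying the pairs $(X,G)$.

For K3 surfaces, the extensions of Mukai's maximal symplectic groups were classified by Brandhorst and Hashimoto \cite{BH}. For $n=2$ the rank condition selects the 15 maximal groups of H\"ohn and Mason \cite{HM19}, and our definition is that of Wawak \cite{W}. He found by computer the possible values of $\Gs$, $m$, $L^{\Gs}$, the transcendental lattice $\T_X$ and the type of $h$, leaving open how many manifolds have given invariants. The group $3^4{:}A_6$ was also studied in \cite{CDQ}. For $n=3$, Billi, Muller and Wawak \cite{BMW} classified the symplectic actions and treated the polarizations of square 4 and divisibility 2. For general $n$, the symplectic groups were related to the Leech lattice by Huybrechts \cite{Huy16} and Mongardi \cite{Mon16}, and Fu, Wang and Zheng \cite{FWZa} recently proved Mongardi's conjecture on which coinvariant lattices occur.

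Our goal is to classify the nonsymplectic extensions for every $n$.

\begin{theorem*}
Let $\nu(n)$ be the number of isomorphism classes of very symmetric manifolds of type \Kn{}, $n\ge 2$.
\begin{enumerate}[(i)]
\item These classes correspond bijectively to the following choices: one of the 36 rows $(N,\Gamma)$ of Table \ref{table:1}; a $\Gamma$-orbit of vectors $v\in N$ with $v^2=2n-2$ and $v\cdot N=\Z$; and an orbit of poles of the finite rotation group which $\Gamma$ induces on $v^\perp$.
\item $\nu(2)=72$ and $\nu(3)=67$.
\item The manifolds with $m\ge3$ are the members of the eleven series of Table \ref{table:2} and two further sixfolds.
\item $\nu(n)=0$ if and only if $n-1$ is divisible by $9240=2^3\cdot3\cdot5\cdot7\cdot11$. Along the other values of $n$ one has $\nu(n)=n^{1/2+o(1)}$.
\end{enumerate}
\end{theorem*}

As in \cite{BH,W}, we extend rotations of $L^{\Gs}$ by gluing. As $n$ varies there are infinitely many lattices $L^{\Gs}$, but all of them are hyperplanes in finitely many rank 4 sublattices of the Mukai lattice.

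Section \ref{preliminaries} states the results we quote. These include the computer-generated table of \cite{HM16} and the preprints \cite{FWZa,FWZb}. Section \ref{finding} determines which hyperplanes occur and proves (i). Section \ref{examples} proves (ii)--(iv) and decides which of the manifolds are birational to Hilbert schemes; this settles the undecided entries in the column K3 of \cite[Table 1]{W}. Appendix \ref{groups} lists the symplectic groups and the masses which show that Table \ref{table:1} is complete.

\section{Preliminaries}\label{preliminaries}

\subsection{Lattice theory}

For an even lattice $M$ we write $D_M=M^\vee/M$ for the discriminant group, with its form $q_M$ taking values in $\Q/2\Z$. The kernel and the image of $\Or(M)\to\Or(D_M)$ are $\Or_0(M)$ and $\bar{\Or}(M)$. The divisibility of $v\in M$ is defined by $v\cdot M=\di_M(v)\Z$, and $s_v$ is the reflection in $v$. For a group $H$ acting on $M$ we put $M_H=(M^H)^\perp$. The symbol $\dg{a_1,\dots,a_r}$ denotes a diagonal lattice, and $[a,b,c]$ has Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Root lattices are positive definite, so $\A_2=[2,1,2]$.

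Let $\Mu=U^{\oplus4}\oplus \mathsf{E}_8(-1)^{\oplus2}$ be the Mukai lattice. We use gluing in the following form \cite[\S\S1.5, 1.6, 1.9]{Nik}.

\begin{proposition}\label{gluing}
Let $C$ be an even negative definite lattice of rank 20. The complements of primitive copies of $C$ in $\Mu$ are the even positive definite lattices $N$ of rank 4 with $q_N\cong-q_C$; they form a single genus. The $\Or(\Mu)$-orbits of copies with complement $N$ correspond to the double cosets $\bar{\Or}(C)\backslash\Or(D_C)/\bar{\Or}(N)$. An isometry of $N$ extends to $\Mu$ if and only if its action on $D_N\cong D_C$ lies in $\bar{\Or}(C)$.
\end{proposition}

Let $\Lambda$ be the positive definite Leech lattice. The following is read from \cite[Table 1]{HM16}.

\begin{proposition}\label{sixteen}
Up to $\Or(\Lambda)$ there are 16 invariant sublattices $F=\Lambda^H$ of rank 4 such that $D_F$ is generated by three elements. Their pointwise stabilizers $\Or_0(F^\perp)$ are the groups of Table \ref{table:3}, and the first 13 lie in $M_{23}$. One has $\bar{\Or}(F^\perp)=\Or(D_{F^\perp})$, except for the group $S_6$, where the index is 3.
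\end{proposition}

For $S_6$ the group $\Or(D_{F^\perp})$ has order $6\cdot8\cdot2$ and permutes the three elements of order two of $D_{F^\perp}$ transitively. So $\bar{\Or}(F^\perp)$ is a Sylow 2-subgroup, that is, the stabilizer of one of these elements. We call this element $\delta$.

For $H\subset\Or(\Lambda)$ and $c\in D_{\Lambda_H}$, let $\mu(c)$ be the least square of a vector in the class $c$. Let $\pi\colon\Lambda\to\Lambda_H^\vee$ be the orthogonal projection, which is surjective.

\begin{lemma}[{\cite[Corollary 3.5, Lemmas 3.6, 3.7, 3.9]{FWZa}}]\label{minima}
Assume that two vectors of $\Lambda^H$ have odd product, as is the case in Proposition \ref{sixteen}.
\begin{enumerate}[(i)]
\item Always $\mu(c)\le6$. If $c$ has order 3, then $\mu(c)<6$. If $c$ has order 2 and $\mu(c)\equiv\frac32\pmod 2$, then $\mu(c)=\frac32$.
\item If $u\in\Lambda$ and $\pi(u)$ is a shortest vector of $c$, then $\pi(w)^2\ge\mu(c)$ for all $w\in u+2\Lambda$.
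\end{enumerate}
\end{lemma}

\subsection{Hyper-K\"ahler manifolds and the Mukai lattice}

For $X$ of type \Kn{} there is a primitive embedding $L\subset\Mu$, canonical up to $\Or(\Mu)$ \cite[Corollary 9.5]{Mar}. Its complement is spanned by a vector $v$ with $v^2=2n-2$, the \emph{Mukai vector}. We need the Torelli theorem in the following form.

\begin{theorem}\label{Torelli}
Isomorphism classes of polarized manifolds $(X,h)$ of type \Kn{} correspond bijectively to $\Or(\Mu)$-orbits of triples $(\pm v,h,\mathbb{C}\sigma)$ such that
\begin{enumerate}[(i)]
\item $v,h\in\Mu$ are primitive and orthogonal, $v^2=2n-2$ and $h^2>0$;
\item $\sigma\in\Mu\otimes\mathbb{C}$ is orthogonal to $v$ and $h$, with $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$;
\item no $a\in\Mu\setminus\Z v$ orthogonal to $h$ and $\sigma$ satisfies $a^2\ge-2$ and $0\le a\cdot v\le v^2/2$.
\end{enumerate}
The group $\Aut(X,h)$ is the image in $\Or(v^\perp)$ of the stabilizer of the triple.
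\end{theorem}

\begin{proof}
A Hodge isometry which matches two ample classes preserves orientations. By \cite[Theorems 1.3, 9.8]{Mar} it comes from an isomorphism exactly when it extends to $\Mu$, and this isomorphism is unique \cite[Proposition 4.1]{Deb}. The period map is surjective \cite{Huy99}, and after changing the sign of a marking we may assume that $h$ is in the positive cone. Every chamber of this cone is the K\"ahler cone of a marked manifold with the same period \cite[Theorem 5.16]{Mar}. The walls of the chambers are the hyperplanes $a^\perp$, for $a\notin\Z v$ orthogonal to $\sigma$ and satisfying the inequalities in (iii) \cite{BHT,Mon15}.
\end{proof}

\begin{theorem}[{\cite{Mon16}, \cite[Theorem 1.1]{FWZb}, \cite[Theorem 1.2]{FWZa}}]\label{symplectic}
A finite group $\Gs$ of symplectic automorphisms of a manifold of type \Kn{} acts trivially on $D_L$. It embeds in $\Or(\Lambda)$ so that $L_{\Gs}(-1)\cong\Lambda_{\Gs}$, and the discriminant group of this lattice is generated by fewer than $\rk\Lambda^{\Gs}$ elements.
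\end{theorem}

\section{Finding the manifolds}\label{finding}

Let $(X,h)$ be a polarized manifold of type \Kn{} with $\rk L^{\Gs}=3$. Put
\[
C=L_{\Gs},\qquad N=C^\perp\subset\Mu,\qquad
\Gamma=\{g\in\Or(N)\colon g\text{ extends to }\Mu\}.
\]
By Theorem \ref{symplectic}, $C(-1)=F^\perp$ for one of the lattices $F$ of Proposition \ref{sixteen}. The group $\Gs$ extends to $\Mu$ by the identity on $N$, so $\Gs=\Or_0(C)$ by Theorem \ref{Torelli}. The lattice $N$ is positive definite of rank 4. It contains $v$ and $h$, and their complement in $N$ is $\T_X$. We have $\Gamma=\Or(N)$ unless $\Gs=S_6$, when $\Gamma$ is the stabilizer of $\delta\in D_N$.

\subsection{The divisibility of the Mukai vector}

We first translate condition (iii) of Theorem \ref{Torelli} into a condition on $N$ alone. The comparison of walls with minima of discriminant classes comes from \cite{Mon16,FWZa}, where it is used to exclude lattices $C$. Here $C$ does occur, and we have to exclude vectors $v$.

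\begin{proposition}\label{divisibility}
$\di_N(v)=1$.
\end{proposition}

\begin{proof}
Suppose that a prime $p$ divides $\di_N(v)$. The class of $v/p$ is glued to a class $c\in D_C$ of order $p$. For $1\le k\le p/2$ and $x\in kc$, the vector $a=kv/p+x$ lies in $\Mu$, so $a^2\le-4$ by Theorem \ref{Torelli}(iii). Hence
\begin{equation}\label{bound}
\mu(kc)\ge4+k^2v^2/p^2,\qquad \mu(c)\equiv v^2/p^2\pmod2 .
\end{equation}
The number $v^2$ is even and divisible by $p$. Taking $k=\lfloor p/2\rfloor$ and applying Lemma \ref{minima}(i) leaves
\[
(p,v^2)\in\{(2,2),\ (2,4),\ (3,6),\ (5,10),\ (2,8),\ (3,12)\}.
\]
In the rest of the proof we compute in $C(-1)\subset\Lambda$.

When $\Gs\subset M_{23}$ we use the standard coordinates on $\Lambda$ \cite[Chapter 10]{CS}, which $\Gs$ permutes, fixing one coordinate $\infty$. If $y\in\Z^{24}$ reduces modulo 2 to a word of the Golay code, then $y/\sqrt2\in\Lambda$, possibly after adding 2 to $y_\infty$. So for $H\subset\Gs$ it projects to a vector of $\Lambda_H^\vee$ of square
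\begin{equation}\label{variance}
\tfrac12\textstyle\sum_i(y_i-\bar y_i)^2,
\end{equation}
where $\bar y_i$ is the mean of $y$ over the $H$-orbit of $i$.

\medskip\noindent\emph{Case $(2,2)$.} Here $n=2$ and $N=\Z v\oplus L^{\Gs}$, so $|D_{L^{\Gs}}|=|D_C|/2$. But for $n=2$ the group $D_C$ embeds in $D_{L^{\Gs}}$ by \cite[Theorems 7.1, 8.3]{HM19}; see \cite[Lemma 2.1]{W}.

\medskip\noindent\emph{Cases $v^2=2p$.} The reflection $s_v$ preserves $N$, and for odd $p$ it is trivial on the 2-part of $D_N$. So $s_v\in\Gamma$, unless $p=2$ and $\Gs=S_6$. An extension of $s_v$ to $\Mu$ gives an element of $\Gs$ which acts as $-1$ on $D_L=\Z/2p$. This contradicts Theorem \ref{symplectic}.

The orbits of $S_6$ have lengths $1,2,6,15$, and those of lengths 2 and 6 form an octad $O$. Choose an octad which avoids $\infty$ and meets these two orbits in one point $i$ and in three points. Let $y$ be 1 on its four points in $O$, be $1,1,-1,-1$ on its other points, and vanish elsewhere. Let $y'$ be 2 at $i$ and vanish elsewhere. The projections $x,x'$ of $y,y'$ satisfy $2x,2x'\in\Lambda$ and
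\[
x^2=3,\qquad x'^2=1,\qquad x\cdot x'=\tfrac12 .
\]
So $x,x',x-x'$ represent the three classes of order two, and $\mu(c)\le3$. This contradicts \eqref{bound}.

\medskip\noindent\emph{Case $(2,8)$.} Here $c$ is isotropic and $\mu(c)=6$. The last three discriminant forms in Table \ref{table:3} have no isotropic element of order two, so $\Gs\subset M_{23}$. Then $F$ contains $t=(-3,1^{23})/\sqrt8$ and $t'=(5,1^{23})/\sqrt8$, with $t^2=4$ and $t\cdot t'=1$.

Lift a shortest vector of $c$ to $u\in\Lambda$. Since $t\cdot t'$ is odd, we can add one of $0,t,t',t+t'$ to $u$ so that $u^2\equiv2\pmod4$. Then $u+2\Lambda$ contains a vector $w$ of square 6 \cite[Chapter 12]{CS}, and Lemma \ref{minima}(ii) forces $w\perp F$. As $(w+t)^2=10$, the same argument applies to the lift $u+t$ and gives $w'\in w+t+2\Lambda$ with $w'\perp F$. But $w'\cdot t'$ is odd, a contradiction.

\medskip\noindent\emph{Case $(3,12)$.} Here $\mu(c)=16/3$. Let $f\in F^\vee$ be glued to $c$ in $\Lambda$, so that $3f\in F$. Suppose that $f\in(\Lambda^H)^\vee$ for some $H\subset\Gs$. The vectors $x\in\Lambda_H^\vee$ with $f+x\in\Lambda$ then represent $c$, and they form a class $c'\in D_{\Lambda_H}$ of order 3 and value $4/3$. We shall find such an $H$ with $\mu(c')\le10/3$.

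Assume first that $\Gs\subset M_{23}$, and let $H$ be a Sylow 3-subgroup. For $z\in\Lambda^H$ both $3f\cdot z$ and $[\Gs:H]f\cdot z=f\cdot\sum_{g\in\Gs/H}gz$ are integers, so $f\in(\Lambda^H)^\vee$. Since 3 divides $|D_C|$, Table \ref{table:3} shows that $|H|=9$. So $H$ is also a Sylow subgroup of $M_{23}$. We may assume that it fixes three coordinates and acts on the others, the points of $\mathbb{P}^2(\mathbb{F}_4)$, as the group generated by $\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation. Its orbits in the plane are four triangles and the set $E$ of the nine points with exactly one zero coordinate.

The group $D_{\Lambda_H}$ is a 3-group, and over $\Z_3$ the Leech lattice is a rescaled $\Z_3^{24}$. So the sums of $y$ over these five orbits identify $D_{\Lambda_H}$ with $(\Z/3)^4\times\Z/9$. Write $c'=(a_1,\dots,a_4;b)$ with $b\in\{0,\pm3\}$, and let $r$ be the number of nonzero $a_j$. By \eqref{variance} the value of $c'$ is $4r/3$ modulo 2, so $r=1$ or $4$.

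A line together with the three fixed coordinates is an octad. A side of any of the triangles consists of two vertices and three points of $E$. Each of the lines $x_0=x_1$ and $x_0=\omega x_1$ meets every one of the five orbits once, and they cross at a vertex. This gives the following choices of $y$, where we show the nonzero entries in the plane.
\[
\begin{array}{c|c|c|c|c}
(r,b)&\text{word}&\text{on the triangles}&\text{on }E&\text{square}\\\hline
(1,0)&0&(2)& &4/3\\
(1,\pm3)&\text{a side}&(1,1)&(1,1,1)&4/3\\
(4,\pm3)&\text{the line }x_0=x_1&(1),(1),(1),(1)&(1,2)&10/3\\
(4,0)&\text{sum of the two lines}&(2),(1,1),(1,1),(1,1)&(1,-1)&10/3
\end{array}
\]
The sign of $y$ can be changed on each orbit separately, so every possible $c'$ is covered.

It remains to treat $3^{1+4}{:}2.2^2$ and $3^4{:}A_6$. Take $H=3^{1+4}{:}2$ from row 35 of \cite[Table 1]{HM16}. According to that row, $\Lambda^H=\mathsf{E}_6^\vee(3)$, all isometries of $\Lambda^H$ extend to $\Lambda$, and $\bar{\Or}(\Lambda_H)=\Or(D_{\Lambda_H})$. The sublattices of $\Lambda^H$ fixed by Weyl subgroups of types $\A_1^2$ and $\A_2$ have rank 4, have determinants 108 and 81, and contain vectors with product 1. So they are our two lattices $F$. In both cases $F$ has index 27 in $(\Lambda^H)^\vee\cap(F\otimes\Q)$, because the complements of $\A_1^2$ and $\A_2$ in $\mathsf{E}_6$ have determinants 12 and 9. The quotient has exponent 3, so it is the whole 3-torsion of $D_F$. Thus $f\in(\Lambda^H)^\vee$.

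The minimal vectors $\lambda$ of $\Lambda$ form a spherical 4-design \cite[Chapter 3]{CS}. If $\rho(\lambda)\in\frac23\Z$ is the square of the projection of $\lambda$ to $(\Lambda^H)^\vee=\mathsf{E}_6(\frac13)$, then $\rho$ has mean $4\cdot\frac6{24}=1$ and $\rho^2$ has mean $16\cdot\frac{6\cdot8}{24\cdot26}=\frac{16}{13}$. So $\rho(\rho-\frac43)$ has negative mean, and $\rho(\lambda)=\frac23$ for some $\lambda$. The projection of this $\lambda$ to $\Lambda_H^\vee$ has square $10/3$. By Witt's theorem $\Or(D_{\Lambda_H})$ is transitive on the classes of value $4/3$, so $\mu(c')\le10/3$.
\end{proof}

\subsection{The construction}

We now list the pairs $(N,\Gamma)$. We write $\dg{a_1,a_2,a_3,a_4;b}$ for the lattice with basis $e_1,\dots,e_4$, where $e_i^2=a_i$, $e_3\cdot e_4=b$ and the other products vanish; $b$ is omitted if it is zero. Subscripts indicate half-sums to be adjoined. For instance, the subscript $12,134$ adjoins $(e_1+e_2)/2$ and $(e_1+e_3+e_4)/2$. The lattices $Z_{12}$ and $Z_8$ have the symmetric Toeplitz Gram matrices with first rows $(4,1,2,0)$ and $(4,1,0,-1)$.

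In the column $\Gamma$ a Dynkin symbol gives the type of the group generated by the reflections in $\Gamma$, and $\pm$ means that $-1$ has to be added. The following rows need a comment.
\begin{itemize}
\item In row 1 the extra generator exchanges $e_1$ with $e_3$ and $e_2$ with $e_4$.
\item In rows 3 and 12 the minimal vectors, joined when their product is 1, form a 12-gon and an 8-gon, and $\Gamma$ is its dihedral group. In row 27, $\Gamma=\Or(\A_2)\otimes\Or([2,1,3])$.
\item In rows 18, 19 and 20, $\Gamma$ is the stabilizer of $\delta=e_1/2$, $(e_1+e_2)/2$ and $(2e_1+e_3+e_4)/4$ respectively. Its index in $\Or(N)$ is 3, 1 and 2.
\end{itemize}
The last four columns are explained after Theorem \ref{classification}.

{\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|r|c|l|c|r|l|p{4.9cm}|c|c|}
\hline
\#&$\Gs$&$N$&$\Gamma$&$|\Gamma|$&$h^2$&$P$&$\nu_2$&$\nu_3$\\\hline\hline
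\endhead
1&$L_2(11)$&$\dg{2,22,2,22}_{12,34}$&$\A_1^4.2$&32&2, 22&$\dg{2,22}$, $\dg{22,22}$, $[2,1,6]$, $[4,2,12]$&3&3\\
2&&$\dg{2,22,6,10;4}_{13,24}$&$\pm\A_2^2$&72&2, 22&$\dg{2,22}$, $[6,2,8]$, $\A_2(11)^{(3)}$&3&0\\
3&&$Z_{12}$&&24&--&$[4,2,12]$, $[6,2,8]$&0&2\\\hline
4&$L_3(4)$&$\dg{4,12,2,14}_{12,34}$&$\Gt_2\A_1^2$&48&2, 4, 12, 14&$\dg{2,4}$, $\dg{2,12}$, $\dg{4,14}$, $\dg{12,14}$, $\A_2(2)^{(6)}$&3&3\\
5&&$\dg{2,2,12,28}_{123,34}$&$\B_2\A_1^2$&32&2, 4, 12, 28&$\dg{2,12}$, $\dg{2,28}$, $\A_2(2)$, $[4,2,8]$, $[10,4,10]$, $\dg{2,2}^{(4)}$&3&3\\\hline
6&$A_7$&$\dg{2,6,2,70}_{12,34}$&$\Gt_2\A_1^2$&48&2, 2, 6, 70&$\dg{2,2}$, $\dg{2,6}$, $\dg{2,70}$, $\dg{6,70}$, $[2,1,18]$, $\A_2^{(6)}$&6&3\\
7&&$\dg{2,42,6,6;4}_{13,24}$&$\pm\A_2\A_1$&24&2, 42&$\dg{2,42}$, $[4,2,6]$, $\A_2^{(3)}$&2&3\\
8&&$\dg{2,6,22,18;16}_{13,24}$&$\pm\A_1^2$&8&2, 6&$\dg{2,6}$, $[8,2,18]$&2&0\\\hline
9&$2^3{:}L_2(7)$&$\dg{2,4,10,6;2}_{123}$&$\pm\A_1^2$&8&2, 4&$\dg{2,4}$, $[6,2,10]$&2&0\\\hline
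10&$2\times L_2(7)$&$\dg{2,2,14,14}_{1234}$&$\B_2^2$&64&2, 4, 14, 28&$\dg{2,14}$, $\dg{2,28}$, $\dg{4,14}$, $[4,2,8]$, $\dg{14,14}^{(4)}$&3&0\\
11&&$\dg{2,14,4,28}_{12,34}$&$\A_1^4$&16&2, 4, 14, 28&$\dg{2,28}$, $\dg{4,14}$, $\dg{14,28}$, $[4,2,8]$&3&3\\
12&&$Z_8$&&16&--&$[4,2,8]$, $[6,2,10]$&0&2\\\hline
13&$2^4{:}A_6$&$\dg{2,2,4,24}_{1234}$&$\B_2\A_1^2$&32&2, 4, 4, 24&$\dg{2,4}$, $\dg{2,24}$, $\dg{4,24}$&3&0\\
14&&$\dg{2,6,8,4}_{123}$&$\A_1^4$&16&2, 4, 6, 8&$\dg{2,4}$, $\dg{2,8}$, $\dg{4,6}$, $\dg{4,8}$, $\dg{6,8}$&3&2\\\hline
15&$2^4{:}S_5$&$\dg{2,2,4,40}_{1234}$&$\B_2\A_1^2$&32&2, 4, 4, 40&$\dg{2,4}$, $\dg{2,40}$, $\dg{4,40}$&3&0\\
16&&$\dg{2,4,10,8}_{123}$&$\A_1^4$&16&2, 4, 8, 10&$\dg{2,4}$, $\dg{2,8}$, $\dg{4,8}$, $\dg{4,10}$, $\dg{8,10}$&3&2\\
17&&$\dg{8,4,8,12;4}_{13,24}$&$\pm\A_1^2$&8&4, 8&--&0&4\\\hline
18&$S_6$&$\dg{4,12,2,30}_{12,34}$&$\A_1^4$&16&2, 4, 12, 30&$\dg{2,12}$, $\dg{4,30}$, $\dg{12,30}$, $\A_2(2)$&3&0\\
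19&&$\dg{6,6,4,20}_{123,34}$&$\B_2\A_1^2$&32&4, 6, 12, 20&$\dg{4,6}$, $\dg{6,20}$, $\A_2(2)$, $[8,2,8]$, $\dg{6,6}^{(4)}$&0&3\\
20&&$\dg{6,6,4,20}_{123,34}$&&16&6&$\dg{6,6}$, $\A_2(2)$, $[8,2,8]$&0&2\\\hline
21&$M_{10}$&$\dg{2,2,4,30}_{123}$&$\B_3\A_1$&96&2, 4, 30&$\dg{2,4}$, $\dg{2,30}$, $\dg{4,30}$&3&0\\
22&&$\dg{2,12,6,4;2}_{13}$&$\pm\A_2\A_1$&24&2, 12&$\dg{2,12}$, $[4,2,6]$&2&3\\
23&&$\dg{2,30,2,4}_{12}$&$\A_1^4$&16&2, 2, 4, 30&$\dg{2,2}$, $\dg{2,4}$, $\dg{2,4}$, $\dg{2,30}$, $\dg{4,30}$&3&3\\
24&&$\dg{4,12,20,2}_{12,13}$&$\A_1^4$&16&2, 4, 12, 20&$\dg{2,4}$, $\dg{2,12}$, $\dg{2,20}$&0&3\\\hline
25&$(3\times A_5){:}2$&$\dg{2,6,10,30}_{12,34}$&$\Gt_2^2$&144&2, 6, 10, 30&$\dg{2,30}$, $\dg{6,10}$, $\dg{6,30}$, $\A_2(5)^{(6)}$&3&0\\
26&&$\dg{2,30,6,10}_{12,34}$&$\A_1^4$&16&2, 6, 10, 30&$\dg{6,30}$, $\dg{10,30}$, $[2,1,8]$, $[4,1,4]$&3&3\\
27&&$\A_2\otimes[2,1,3]$&&24&--&$[4,2,16]$, $[8,2,8]$, $[12,6,18]$, $\A_2(10)$&0&3\\\hline
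28&$Q(3^2{:}2)$&$\dg{2,16,14,8;4}_{13,24}$&$\pm\A_1^2$&8&2, 16&$\dg{2,16}$, $[8,4,14]$&2&2\\\hline
29&$2^4{:}(S_3\times S_3)$&$\dg{4,12,12,8}_{12,13}$&$\B_2\A_1^2$&32&4, 6, 8, 12&$\dg{4,6}$, $\dg{6,8}$, $\dg{8,12}$&0&3\\
30&&$\dg{2,6,24,4}_{123}$&$\A_1^4$&16&2, 4, 6, 24&$\dg{2,24}$, $\dg{4,6}$, $\dg{4,24}$, $\dg{6,24}$&3&0\\
31&&$\dg{4,12,8,12}_{12,134}$&$\A_1^4$&16&4, 8, 12, 12&$\dg{8,12}$&0&3\\\hline
32&$3^2{:}QD_{16}$&$\dg{4,12,36,2}_{12,13}$&$\A_1^4$&16&2, 4, 12, 36&$\dg{2,12}$, $\dg{2,36}$&0&3\\
33&&$\dg{2,12,10,4;2}_{123}$&$\pm\A_1^2$&8&2, 12&$\dg{2,12}$, $[4,2,10]$&2&3\\\hline
34&$3^{1+4}{:}2.2^2$&$\dg{2,6,6,6}_{12}$&$\Gt_2\B_2$&96&2, 6, 6, 12&$\dg{6,6}$, $\dg{6,12}$, $\dg{6,6}^{(4)}$&3&0\\\hline
35&$3^4{:}A_6$&$\dg{2,6,6,18}_{12,34}$&$\Gt_2^2$&144&2, 6, 6, 18&$\dg{6,6}$, $\dg{6,18}$, $\A_2(3)^{(6)}$&3&0\\\hline
36&$5^{1+2}{:}4$&$\A_4^\vee(5)$&$\pm\A_4$&240&10&$\dg{10,10}$, $\A_2(5)^{(3)}$&0&3\\\hline
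\caption{The lattices $N$ and their groups $\Gamma$}\label{table:1}
\end{longtable}}

\begin{proposition}\label{list}
The rows of Table \ref{table:1} correspond bijectively to the $\Or(\Mu)$-orbits of primitive sublattices $C\subset\Mu$ with $C(-1)\cong F^\perp$ for some $F$ as in Proposition \ref{sixteen}.
\end{proposition}

\begin{proof}
By Proposition \ref{gluing}, $N$ runs over the genus of rank 4 with discriminant form $-q_F$. Its symbol and its mass $\sum_N|\Or(N)|^{-1}$ are given in Table \ref{table:3}. Splitting the displayed forms over $\Z_p$ shows that the lattices in each block of Table \ref{table:1} belong to this genus.

Their isometry groups are found by listing the shortest vectors and, if these do not span, treating their complement in the same way. We show this for $2^4{:}S_5$. In row 15 the vectors of square 2 are $\pm e_1,\pm e_2$, with complement $\dg{4,40}$, and all $8\cdot4$ isometries of the sum preserve $N$. In row 16 they are $\pm e_1$, with complement $\dg{4,10,8}$, and we get the 16 sign changes. In row 17 the minimal vectors are $\pm e_2$, $(\pm e_1\pm e_3)/2$ and $(\pm e_2\pm e_4)/2$. Only $\pm e_2$ has even divisibility, and the other two sets are distinguished by their products with $e_2$. So an isometry preserves each line $\Z e_i$, and it has the same sign on $e_3$ and $e_4$. The group has order 8, and $\frac1{32}+\frac1{16}+\frac18=\frac7{32}$ is the mass.

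In every block the lattices are distinguished by their groups or by their numbers of vectors of square 2 and divisibility 1, apart from the repetition in rows 19 and 20. The sum of $|\Or(N)|^{-1}$ over the distinct lattices equals the mass, so no lattice is missing.

For $\Gs\ne S_6$ each $N$ gives one double coset. For $S_6$ the double cosets are the $\Or(N)$-orbits of elements $\delta\in D_N$ of order two. The lattice in row 18 is $\A_2(2)\oplus[2,1,8]$, and its three elements of order two form one orbit. For the other lattice, $\Or(N)$ fixes the class of $(e_1+e_2)/2$ and $s_{e_3}$ exchanges the other two classes.
\end{proof}

For $v\in N$ let $M_v$ be its complement in $N$, and put
\[
R_v=\{g|_{M_v}\colon g\in\Gamma,\ gv=\pm v,\ \det(g|_{M_v})=1\}.
\]
This is a finite group of rotations of a 3-dimensional space. A \emph{pole} is a primitive vector of $M_v$ fixed by a nontrivial element of $R_v$. By the classification of finite subgroups of $\mathrm{SO}(3)$, the number of orbits of poles is 0 if $R_v$ is trivial, 2 if it is cyclic and nontrivial, and 3 otherwise.

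\begin{theorem}\label{classification}
Let $n\ge2$. For each row of Table \ref{table:1} choose representatives $v$ of the $\Gamma$-orbits of vectors of $N$ with $v^2=2n-2$ and $\di_N(v)=1$, and choose an orientation of each $M_v$. The isomorphism classes of very symmetric manifolds of type \Kn{} correspond bijectively to the choices of a row, a representative $v$, and an $R_v$-orbit of poles $h\in M_v$.

The manifold is polarized by $h$, its group $\Gs$ is the one in the row, $L^{\Gs}=M_v$, and $\T_X$ is the complement of $h$ in $M_v$. The quotient $G/\Gs$ is the stabilizer of $h$ in $R_v$. Replacing $h$ by $-h$ gives the complex conjugate manifold.
\end{theorem}

\begin{proof}
Take $C\subset\Mu$ from Proposition \ref{list}, a vector $v\in N$ as in the statement, a primitive vector $h\in M_v$, and an orientation $o$ of the complement $P$ of $v$ and $h$ in $N$. The orientation selects one of the two isotropic lines $\mathbb{C}\sigma\subset P\otimes\mathbb{C}$.

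We check condition (iii) of Theorem \ref{Torelli}. A vector $a\in\Mu$ orthogonal to $h$ and $\sigma$ has the form $kv+x$ with $k\in\Q$ and $x\in C\otimes\Q$. Pairing with a vector $w\in N$ with $v\cdot w=1$ gives $k\in\Z$. If $0\le a\cdot v\le v^2/2$, then $k=0$ and $a\in C$. But nonzero vectors of $C$ have square at most $-4$.

So we obtain a polarized manifold $(X,h)$. Its symplectic group contains $\Or_0(C)$, whose coinvariant lattice $C$ has the largest possible rank. Hence $L_{\Gs}=C$ and $\Gs=\Or_0(C)$. By Propositions \ref{divisibility} and \ref{list}, every polarized manifold with $\rk L^{\Gs}=3$ arises in this way.

Isomorphisms preserve $L_{\Gs}$. So the row is determined by $(X,h)$, and within a row the isomorphism classes are the $\Gamma$-orbits of triples $(\pm v,h,o)$. Since $-1\in\Gamma$ preserves $o$, these are also the orbits of triples $(\pm v,\pm h,o)$. For fixed $v$, normalize the sign of $h$ by requiring that $h$ and $o$ give the chosen orientation of $M_v$. The pairs $(\pm h,o)$ then become the primitive vectors of $M_v$. An element $g\in\Gamma$ with $gv=\pm v$ acts on them by $\det(g|_{M_v})\,g|_{M_v}$, and these maps make up $R_v$. Reversing $o$, which is complex conjugation, changes the sign of $h$.

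Finally, by Theorem \ref{Torelli} the image of $G$ in $\Or(M_v)$ is the stabilizer of $h$ in $R_v$, and the kernel is $\Gs$. So $m>1$ exactly when $h$ is a pole.
\end{proof}

Since $\di_N(v)=1$, the reflection $s_v$ preserves $N$ only if $n=2$. For $n\ge3$ it follows that $R_v$ is isomorphic to the stabilizer $\Gamma_v$, and that each element of $R_v$ has a unique lift to $\Gamma$. For $n=2$ we have $R_v\cong\Gamma_v/\{1,-s_v\}$, and we choose the lift which fixes $v$. Let $g$ be the lift of a generator of $G/\Gs$. There are two possibilities.
\begin{enumerate}[(a)]
\item $m=2$ and $gv=-v$. Then $g=-s_h$. The column $h^2$ of Table \ref{table:1} has one entry for each orbit of primitive vectors $h$ with $s_h\in\Gamma$.
\item A nontrivial power of $g$ fixes $v$. Then $\T_X$ is a primitive plane $P\subset N$ such that $\Gamma$ contains a nontrivial rotation of $P$ which is the identity on $P^\perp$. The column $P$ has one entry for each orbit of such planes for which $P^\perp$ contains a vector of divisibility 1. The group of these rotations has order 2, unless a superscript gives another order.
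\end{enumerate}
Conversely, any $v$ of divisibility 1 orthogonal to such an $h$ or such a $P$ gives a very symmetric manifold. So in every dimension either the degree or the transcendental lattice appears in Table \ref{table:1}. The columns $\nu_2$ and $\nu_3$ give the contribution of each row to $\nu(2)$ and $\nu(3)$.

\section{Examples and series of very symmetric manifolds}\label{examples}

\subsection{Fourfolds and sixfolds}

\begin{corollary}\label{small}
Up to isomorphism there are 72 very symmetric manifolds of type K3$^{[2]}$ and 67 of type K3$^{[3]}$.
\end{corollary}

\begin{proof}
The vectors of square 2 and divisibility 1 form two orbits in row 6, one orbit in every other row with $\nu_2>0$, and do not occur elsewhere. These 26 orbits are represented by $e_1$ or $e_3$. The group $R_v$ has order 2 in rows 7, 8, 9, 22, 28 and 33, and it is not cyclic for the other 20 orbits. So $\nu(2)=6\cdot2+20\cdot3=72$.

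The vectors of square 4 and divisibility 1 form 27 orbits. The stabilizer is trivial in rows 8 and 9. It has order 2 in rows 3, 12, 14, 16, 17 (two orbits), 20 and 28. It is not cyclic in the 17 rows with $\nu_3=3$. So $\nu(3)=8\cdot2+17\cdot3=67$.
\end{proof}

Table 1 of \cite{W} also has 72 rows, but they do not match the 72 fourfolds one to one. Comparing invariants gives the following.
\begin{itemize}
\item Its rows 5, 31, 33, 35, 36, 51 and 72 give no new manifolds. They describe proper subgroups of the groups in its rows 6, 32, 34, 37, 37, 50 and 71.
\item Each of its rows 12, 23, 46, 47, 53, 56 and 69 corresponds to two complex conjugate polarized fourfolds. Six of these pairs come from the groups $R_v$ of order 2. The seventh comes from $R_v\cong S_3$ in our row 2.
\item Each of the other 58 rows corresponds to exactly one polarized fourfold.
\end{itemize}

\subsection{Nonsymplectic order at least three}

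\begin{theorem}\label{series}
For each line of Table \ref{table:2} and each $\Or(K)$-orbit of primitive vectors $v=(x,y)\in K$ satisfying the stated condition, where $n-1=v^2/2$, there is one very symmetric manifold of type \Kn{} with the given $\Gs$ and $\T_X$. Its polarization generates the complement of $v$ in $K$. The order $m$ is as stated, except that $m=6$ for $n=4$ in the first and the last line. These polarized manifolds are pairwise nonisomorphic.

There are exactly two other very symmetric manifolds with $m\ge3$. Both have $n=3$ and $m=4$, and
\[
(\Gs,h^2,\T_X)=(L_2(11),\,4,\,\dg{22,22})\quad\text{or}\quad(5^{1+2}{:}4,\,20,\,\dg{10,10}).
\]
\end{theorem}

{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|c|c|c|c|c|c|}
\hline
row&$\Gs$&$m$&$\T_X$&$K$&condition\\\hline\hline
\endhead
2&$L_2(11)$&3&$\A_2(11)$&$\A_2$&none\\
4&$L_3(4)$&6&$\A_2(2)$&$[2,1,4]$&$7\nmid n-1$\\
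5&$L_3(4)$&4&$\dg{2,2}$&$[10,4,10]$&$\gcd(n-1,42)=1$\\
6&$A_7$&6&$\A_2$&$[2,1,18]$&$\gcd(n-1,35)=1$\\
7&$A_7$&3&$\A_2$&$[18,3,18]$&$\gcd(x-y,21)=\gcd(x+y,5)=1$\\
10&$2\times L_2(7)$&4&$\dg{14,14}$&$\dg{2,2}$&$2\nmid n-1$\\
19&$S_6$&4&$\dg{6,6}$&$[4,2,6]$&$\gcd(n-1,10)=1$\\
25&$(3\times A_5){:}2$&6&$\A_2(5)$&$\A_2$&$3\nmid n-1$\\
34&$3^{1+4}{:}2.2^2$&4&$\dg{6,6}$&$\A_2$&$3\nmid n-1$\\
35&$3^4{:}A_6$&6&$\A_2(3)$&$\A_2$&$3\nmid n-1$\\
36&$5^{1+2}{:}4$&3&$\A_2(5)$&$[4,1,4]$&$5\nmid n-1$\\\hline
\caption{The series with $m\ge3$}\label{table:2}
\end{longtable}}

\begin{proof}
Let $g\in\Gamma$ be the lift of a generator of $G/\Gs$. It rotates the plane $P=\T_X$ with order $m\in\{3,4,6\}$ and fixes $h$. Put $K=P^\perp\subset N$.

Suppose that $gv=v$ or that $m\ne4$. Then $g$ or $g^2$ is a rotation of order at least 3 which fixes $K$. So $P$ is one of the eleven planes with a superscript in Table \ref{table:1}. Their complements are the lattices $K$ of Table \ref{table:2}, and the conditions there say that $\di_N(v)=1$. For example, in row 7 the projection of $N$ to $K\otimes\Q$ is generated by $K$ and $(\frac13,-\frac13)$, so
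\[
\di_N(v)=\gcd\bigl(5(x-y),\,18x+3y,\,3x+18y\bigr).
\]
In all eleven cases the stabilizer of $P$ in $\Gamma$ induces the whole of $\Or(K)$ and contains a reflection in a vector of $P$. So the orientation of $P$ plays no role, and the isomorphism classes are the $\Or(K)$-orbits of $v$.

The order $m$ exceeds the superscript only if the superscript is 3, $m=6$ and $g^3=-s_h$. Thus $n\ge3$, $h\in K$ and $s_h\in\Gamma$. In row 2 this gives $(h^2,v^2)=(2,6)$, and in row 36 it gives $(10,6)$. Both occur. In row 7 it gives $v=\pm(1,-1)$, which has divisibility 5.

It remains to consider $m=4$ and $gv=-v$, so that $n\ge3$. The rotation of $P$ of order 4, extended by the identity on $K$, cannot preserve $N$, because then $s_v$ would. This excludes the rows where $\Or(N)$ has a factor $\B_2$ or $\B_3$, including row 20. In rows 3 and 12 the elements of order 4 have no real eigenvalue. The only other rows with elements of order 4 are 1 and 36.

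In row 1 the lattice $K$ is spanned by $e_1,e_3$ or by $e_2,e_4$, and the second plane lies in $11N^\vee$. So up to $\Gamma$ we have $v=e_1-e_3$ and $h=e_1+e_3$. In row 36 the lattice is generated by $u_1,\dots,u_5$ with $u_i^2=4$ and $u_i\cdot u_j=-1$ for $i\ne j$, and $\pm g$ is a 4-cycle. Its real eigenvectors are $u_5$ and $u_1-u_2+u_3-u_4$. The second has divisibility 5, so it is $h$, and $v=u_5$. In these two cases $R_v$ is dihedral of order 8 and octahedral respectively, and it has one orbit of poles of order 4.
\end{proof}

The first of the two sixfolds is therefore the double EPW-cube with group $L_2(11)\times\Z/4$ constructed in \cite{BMW}. The member with $n=2$ of the series in row 35 is the variety of lines on the Fermat cubic \cite{W}.

\subsection{The dimensions that occur}

\begin{theorem}\label{existence}
A very symmetric manifold of type \Kn{} exists if and only if $9240\nmid n-1$. For such $n$ and every $\varepsilon>0$ one has $n^{1/2-\varepsilon}\ll_\varepsilon\nu(n)\ll_\varepsilon n^{1/2+\varepsilon}$.
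\end{theorem}

\begin{proof}
Put $k=n-1$ and $Q(x)=x^2/2$.

\medskip\noindent\emph{Nonexistence.} Let $9240\mid k$ and suppose that $R_v\ne1$. Then $v$ is fixed by some $g\in\Gamma$ of prime order $\ell$, and $\ell\in\{2,3\}$ because $\rk M_v=3$. Put $K=N^g$. The index of $K\oplus K^\perp$ in $N$ is a power of $\ell$. So by Table \ref{table:3} all prime factors of $\det K$ divide 9240.

Choose $w\in N$ with $v\cdot w=1$ and put $u=\sum_{i=1}^{\ell}g^iw\in K$. Then $v\cdot u=\ell$, and
\[
\Delta=(v\cdot u)^2-v^2u^2=\ell^2-4kQ(u)
\]
is a nonzero square in $\Q_p$ for $p=2,5,7,11$, and also for $p=3$ if $\ell=2$. Thus $v$ and $u$ span a plane which is hyperbolic over these fields.

If $\rk K=2$, then $-\det K$ is a square in $\Q_p$ for $p=2,5,7,11$. So the squarefree part of $\det K$ is 1 or 3. But neither $-1$ nor $-3$ is a square in $\Q_2$.

If $\rk K=3$, then $\ell=2$, and $K$ is isotropic at every $p\mid9240$. It is isotropic at the other primes too, being unimodular of rank 3 there. By Hilbert reciprocity it is then isotropic over $\mathbb{R}$, which is absurd.

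\medskip\noindent\emph{Reduction of existence to local conditions.} Take $N$ from a row with $\Gs\ne S_6$ and a primitive $h\in N$ with $s_h\in\Or(N)$. Let $W$ be the complement of $h$ in $N$. Suppose that for every prime $p$ there is a vector
\begin{equation}\label{local}
v_p\in W\otimes\Z_p\quad\text{with}\quad Q(v_p)=k,\qquad v_p\cdot(N\otimes\Z_p)=\Z_p .
\end{equation}
By the Hasse--Minkowski theorem there is $v\in W\otimes\Q$ with $Q(v)=k$. For almost all $p$ we may take $v_p=v$. By Witt's theorem there are isometries $\varphi_p$ of $N\otimes\Q_p$, almost all trivial, which fix $h$ and send $v_p$ to $v$. Let $N'\subset N\otimes\Q$ be the lattice with completions $\varphi_p(N\otimes\Z_p)$. It lies in the genus of $N$, it contains $v$ with divisibility 1, and it is preserved by $s_h$. Its group $\Gamma$ is all of $\Or(N')$. So $h$ is a pole of $R_v$, and Theorem \ref{classification} gives a very symmetric manifold.

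\medskip\noindent\emph{The local conditions.} If $9240\nmid k$, at least one line of the following table applies.
\[
\begin{array}{c|c|c|c|c}
\text{hypothesis}&\ell&\text{row}&h&Q|_W\\\hline
3\nmid k&3&6&e_4&x^2+xy+y^2+z^2\\
5\nmid k&5&6&e_3&x^2+xy+y^2+35z^2\\
7\nmid k&7&6&e_2&x^2+xy+9y^2+z^2\\
11\nmid k&11&1&e_2&x^2+xy+3y^2+z^2\\
k\not\equiv0,6\pmod 8&2&23&e_2&x^2+y^2+2z^2\\
k\equiv6\pmod 8&2&24&e_3&2(x^2+xy+y^2)+z^2
\end{array}
\]
Each form has a nonsingular zero modulo every $p\ne\ell$. This is automatic when its conic is smooth. The other cases are $p=3,7$ in the second line, $p=5$ in the third and $p=3$ in the last, where we take $(1,0,1)$, $(2,1,0)$, $(1,0,2)$ and $(1,0,1)$. By Hensel's lemma $W\otimes\Z_p$ contains $U\otimes\Z_p$, and the vector $(1,k)\in U$ satisfies \eqref{local}.

If $\ell$ is odd, the form has rank 2 modulo $\ell$. So it represents the unit $k$ over $\Z_\ell$, and \eqref{local} follows.

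In the fifth line, $y^2+2z^2$ takes the values $0,1,2,3,4,6$ modulo 8. So we can write $k=x^2+y^2+2z^2$ with $x\in\Z_2^\times$. The vector $v_2=xe_1+ye_3+ze_4$ has product $x$ with $(e_1+e_2)/2$. In the last line, $2k-3=a^2$ with $a\in\Z_2^\times$. The vector $v_2=(ae_1+e_2)/2$ has $Q(v_2)=k$ and product $a$ with $(e_1+e_3)/2$. This proves existence.

\medskip\noindent\emph{Growth.} If $R_v\ne1$, then $v$ lies in one of finitely many positive definite lattices $N^g$ of rank at most 3. Each has $O(k^{1/2+\varepsilon})$ vectors of square $2k$, which gives the upper bound.

For the lower bound let $P$ be the complement of $v$ and $h$ in the lattice $N'$ above, and let $W'$ be the complement of $h$. As $W'\oplus\Z h$ has index at most 2 in $N'$, we have $\di_{W'}(v)\le2$. Hence
\[
\det P=2k\det W/\di_{W'}(v)^2\asymp k .
\]
A common divisor of all products in $P$ divides $\det W'=\det W$, so it is bounded. By Siegel's lower bound for class numbers \cite{Sie} and genus theory, the genus of $P$ has $\gg k^{1/2-\varepsilon}$ classes. Modify $N'$ once more, now by local isometries which fix both $v$ and $h$. This keeps the properties of $N'$ and replaces $P$ by an arbitrary lattice of its genus. So each of these lattices is the transcendental lattice of a very symmetric manifold of type \Kn{}.
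\end{proof}

\subsection{Hilbert schemes}

We use Markman's birational Torelli theorem in the manner of \cite{Add}.

\begin{proposition}
A very symmetric manifold $X$ is birational to the Hilbert scheme of $n$ points on a K3 surface if and only if $\T_X\oplus\Z v$ is primitive in $N$.
\end{proposition}

\begin{proof}
Let $A$ be the complement of $\T_X$ in $\Mu$. Since $\Mu$ is unimodular, $\T_X\oplus\Z v$ is primitive exactly when $\di_A(v)=1$. By \cite[Corollary 9.9]{Mar} and the surjectivity of the period map for K3 surfaces, $X$ is birational to a Hilbert scheme exactly when $v$ lies in a copy of $U$ inside $A$ and has the form $(1,n-1)$ there. This implies $\di_A(v)=1$.

Conversely, $A$ has signature $(2,20)$ and $D_A$ is generated by two elements, so $A\supset U^{\oplus2}$ by \cite[Corollary 1.13.5]{Nik}. By Eichler's criterion \cite[Proposition 3.3]{GHS}, all vectors of $A$ of square $2n-2$ and divisibility 1 are equivalent under $\Or(A)$.
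\end{proof}

For $n=2$ the condition says that no primitive vector of $\T_X$ has divisibility 2 in $L$. This is the obstruction tested in \cite{W}. So every fourfold whose entry in the column K3 of \cite[Table 1]{W} is undecided is birational to a Hilbert square.

\appendix
\section{The 16 symplectic groups}\label{groups}

Table \ref{table:3} lists the groups of Proposition \ref{sixteen}. The first 15 are the maximal groups of \cite{HM19}; our $2^4{:}A_6$ is written $\Z_2{:}A_6$ in \cite{W}. We give $d=\det N$ and the Conway--Sloane symbol of $q_N=-q_F$.

Let $\chi$ be the primitive character attached to $\Q(\sqrt d)$, trivial if $d$ is a square, and let $f_p$ be the $p$-part of its conductor. For even lattices of rank 4 the mass formula \cite{CSmass} takes the form
\[
\sum_N\frac1{|\Or(N)|}=\frac z4\prod_{p\mid d}c_p,\qquad z=\zeta(-1)L(-1,\chi).
\]
Here $c_p=2(1-p^{-2})(1-\chi(p)p^{-2})f_p^{-3/2}m_p$, with an extra factor 16 for $p=2$, and $m_p$ is the $p$-mass of \cite{CSmass}. The factors $c_p$ are listed by increasing $p$.

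{\small
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|r|r|l|c|c|c|}
\hline
$\Gs$&$|\Gs|$&$d$&$q_N$&$z$&$c_p$&mass\\\hline\hline
\endhead
$L_2(11)$&660&121&$11^{+2}$&$1/144$&$50$&$25/288$\\
$L_3(4)$&20160&84&$2_{\mathrm{II}}^{-2}3^{+1}7^{+1}$&$1/3$&$\frac52,\frac12,\frac12$&$5/96$\\
$A_7$&2520&105&$3^{-1}5^{+1}7^{-1}$&$6$&$\frac12,\frac12,\frac12$&$3/16$\\
$2^3{:}L_2(7)$&1344&112&$4_6^{+2}7^{-1}$&$2/3$&$\frac32,\frac12$&$1/8$\\
$2\times L_2(7)$&336&196&$2_{\mathrm{II}}^{+2}7^{+2}$&$1/144$&$\frac92,18$&$9/64$\\
$2^4{:}A_6$&5760&96&$4_1^{+1}8_5^{-1}3^{-1}$&$1/2$&$\frac32,\frac12$&$3/32$\\
$2^4{:}S_5$&1920&160&$4_3^{-1}8_1^{+1}5^{-1}$&$7/6$&$\frac32,\frac12$&$7/32$\\
$S_6$&720&180&$2_{\mathrm{II}}^{-2}3^{+2}5^{+1}$&$1/30$&$\frac52,5,\frac12$&$5/96$\\
$M_{10}$&720&120&$2_1^{+1}4_1^{+1}3^{+1}5^{+1}$&$17/3$&$\frac12,\frac12,\frac12$&$17/96$\\
$(3\times A_5){:}2$&360&225&$3^{-2}5^{-2}$&$1/144$&$8,8$&$1/9$\\
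$Q(3^2{:}2)$&1152&192&$8_2^{-2}3^{+1}$&$1/6$&$6,\frac12$&$1/8$\\
$2^4{:}(S_3\times S_3)$&576&288&$4_1^{+1}8_7^{+1}3^{+2}$&$1/12$&$\frac32,5$&$5/32$\\
$3^2{:}QD_{16}$&144&216&$2_1^{+1}4_5^{-1}3^{+1}9^{+1}$&$1/2$&$\frac12,3$&$3/16$\\\hline
$3^{1+4}{:}2.2^2$&1944&108&$2_6^{+2}3^{-3}$&$1/6$&$\frac12,\frac12$&$1/96$\\
$3^4{:}A_6$&29160&81&$3^{+2}9^{-1}$&$1/144$&$4$&$1/144$\\
$5^{1+2}{:}4$&500&125&$5^{+3}$&$1/30$&$\frac12$&$1/240$\\\hline
\caption{The symplectic groups and the genera of $N$}\label{table:3}
\end{longtable}}

\begin{thebibliography}{FWZ26b}

\bibitem[Add16]{Add} N. Addington. On two rationality conjectures for cubic fourfolds. \emph{Math. Res. Lett.} 23 (2016), 1--13.

\bibitem[BH21]{BH} S. Brandhorst and K. Hashimoto. Extensions of maximal symplectic actions on K3 surfaces. \emph{Ann. H. Lebesgue} 4 (2021), 785--809.

\bibitem[BHT15]{BHT} A. Bayer, B. Hassett and Y. Tschinkel. Mori cones of holomorphic symplectic varieties of K3 type. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 941--950.

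\bibitem[BMW24]{BMW} S. Billi, S. Muller and T. Wawak. On birational automorphisms of double EPW-cubes. arXiv:2405.15510.

\bibitem[CDQ23]{CDQ} P. Comparin, R. Demelle and P. Quezada Mora. Irreducible holomorphic symplectic manifolds with an action of $\Z_3^4:\mathcal{A}_6$. arXiv:2305.05037.

\bibitem[CS88]{CSmass} J. H. Conway and N. J. A. Sloane. Low-dimensional lattices IV: the mass formula. \emph{Proc. Roy. Soc. London A} 419 (1988), 259--286.

\bibitem[CS99]{CS} J. H. Conway and N. J. A. Sloane. \emph{Sphere Packings, Lattices and Groups}. Third edition, Springer, 1999.

\bibitem[Deb18]{Deb} O. Debarre. Hyperk\"ahler manifolds. arXiv:1810.02087.

\bibitem[FWZ26a]{FWZa} J. Fu, S. Wang and Z. Zheng. A proof of Mongardi's conjecture on finite symplectic group actions on hyperk\"ahler manifolds of $K3^{[n]}$ type. arXiv:2610.11109.

\bibitem[FWZ26b]{FWZb} J. Fu, S. Wang and Z. Zheng. Finite symplectic automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$-type act trivially on discriminant groups. arXiv:2610.35916.

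\bibitem[GHS09]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran. Abelianisation of orthogonal groups and the fundamental group of modular varieties. \emph{J. Algebra} 322 (2009), 463--478.

\bibitem[HM16]{HM16} G. H\"ohn and G. Mason. The 290 fixed-point sublattices of the Leech lattice. \emph{J. Algebra} 448 (2016), 618--637.

\bibitem[HM19]{HM19} G. H\"ohn and G. Mason. Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 14 (2019), 189--264.

\bibitem[Huy99]{Huy99} D. Huybrechts. Compact hyperk\"ahler manifolds: basic results. \emph{Invent. Math.} 135 (1999), 63--113.

\bibitem[Huy13]{Huy16} D. Huybrechts. On derived categories of K3 surfaces, symplectic automorphisms and the Conway group. arXiv:1309.6528.

\bibitem[Mar11]{Mar} E. Markman. A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In \emph{Complex and Differential Geometry}, Springer, 2011, 257--322.

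\bibitem[Mon15]{Mon15} G. Mongardi. A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds. \emph{Asian J. Math.} 19 (2015), 583--591.

\bibitem[Mon16]{Mon16} G. Mongardi. Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type. \emph{Math. Z.} 282 (2016), 651--662.

\bibitem[Nik79]{Nik} V. V. Nikulin. Integer symmetric bilinear forms and some of their geometric applications. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 43 (1979), 111--177.

\bibitem[Sie35]{Sie} C. L. Siegel. \"Uber die Classenzahl quadratischer Zahlk\"orper. \emph{Acta Arith.} 1 (1935), 83--86.

\bibitem[Waw22]{W} T. Wawak. Very symmetric hyper-K\"ahler fourfolds. arXiv:2212.02900.

\end{thebibliography}
\end{document}
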